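\documentclass[12pt,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\def\E{\mathcal{E}}
\def\HC{\mathcal{HC}}
\def\Ef{\mathcal{E}_{f}}
\def\HCf{\mathcal{HC}_{f}}
\def\EX{\mathcal{E}_{X}}
\def\HCX{\mathcal{HC}_{X}}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\FF{\mathbb{F}}
\def\cA{\mathcal{A}}
\def\cO{\mathcal{O}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\ff{\mathfrak{f}}
\def\fm{\mathfrak{m}}
\def\fU{\mathfrak{U}}
\DeclareMathOperator{\ricc}{Ric}
\DeclareMathOperator{\riem}{Riem}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lin}{lin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
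\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Unique continuation and $f$-harmonic curvature]{Unique continuation and rigidity\\ for metrics with $f$-harmonic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Riemannian manifolds with a potential $f$ whose Bakry--\'Emery Ricci tensor is a Codazzi tensor. Catino and Mastrolia proved that, on a compact four-manifold with nonzero signature, such a structure is a gradient Ricci soliton provided that it is real analytic or that $R+\Delta f$ is constant. We prove that neither assumption is needed. Our result is in fact local: it suffices that $W^+$ and $W^-$ have different spectra at one point. We also give a one-point criterion in every dimension $n\geq4$. The main tool is a unique continuation theorem for arbitrary differential polynomials in a solution of a quasilinear elliptic system. The last part of the paper treats the nongradient case.
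\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth connected Riemannian manifold of dimension $n\geq3$, with Riemann tensor $\riem$, Ricci tensor $\ricc$, scalar curvature $R$ and Weyl tensor $W$. We write $(M,g)\in\E$ if $g$ is \emph{Einstein}, and $(M,g)\in\HC$ if $g$ has \emph{harmonic curvature}, that is, $\diver(\riem)=0$. The second condition says that $\ricc$ is a Codazzi tensor, so $\E\subset\HC$. The inclusion is strict, but topology can force equality: by a theorem of Bourguignon \cite{Bou}, on a compact oriented four-manifold with signature $\tau(M)\neq0$ every metric with harmonic curvature is Einstein.

Catino and Mastrolia \cite{CM} placed these classes in a framework involving a potential $f\in C^\infty(M)$, in which $\ricc$ is replaced by the Bakry--\'Emery tensor $\ricc_f:=\ricc+\nabla^2f$. We need two of their classes.

\begin{defi}
The triple $(M,g,f)$ belongs to
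\begin{itemize}
\item $\Ef$ (\emph{gradient Ricci solitons}) if $\ricc_f=\lambda g$ for a constant $\lambda$;
\item $\HCf$ (\emph{$f$-harmonic curvature metrics}) if $\diver(e^{-f}\riem)=0$.
\end{itemize}
\end{defi}

The second equation is the Yang--Mills equation for the Levi-Civita connection with respect to the measure $e^{-f}dV_g$. It holds if and only if $\ricc_f$ is a Codazzi tensor \cite[Lemma 4.1]{CM}. Regarding a metric as a triple with constant potential, one has
$$
\begin{array}{ccc}
\E&\subset&\HC\\
\cap&&\cap\\
\Ef&\subset&\HCf
\end{array}
$$
and it is natural to ask whether Bourguignon's theorem holds in the lower row. The answer given in \cite[Theorem 2.5]{CM} is conditional: if $M^4$ is compact, $\tau(M)\neq0$ and $(M,g,f)\in\HCf$, then $(M,g,f)\in\Ef$ under either of the assumptions
\begin{itemize}
\item[(A)] $g$ and $f$ are real analytic in harmonic coordinates;
\item[(B)] $R+\Delta f$ is constant.
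\end{itemize}
To our knowledge these are the best results available so far. Our purpose is to prove the theorem with no additional assumption, together with local and higher dimensional versions.

\medskip

{\bf Remarks:}
\begin{enumerate}
\item[1.] Let $U$ be the open set where $\ricc_f$ is not a multiple of $g$. Bourguignon's argument gives $|W^+|=|W^-|$ on $U$, and the problem is to extend this identity to $M$. Each of (A) and (B) forces $U$ to be empty or dense; for (B) this rests on \cite{Kaz}.

\item[2.] Metrics in $\HC$ are analytic \cite{DG}, and the question whether the same holds in $\HCf$ is raised in \cite{CM}. It does not, and $U$ can be neither empty nor dense, even when $M$ is compact and $W$ has no zeros (Section \ref{sec-hcf}). So there is no unique continuation for the trace-free part of $\ricc_f$. We prove instead that every \emph{polynomial curvature identity} valid on $U$ is valid on $M$.

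\item[3.] The Codazzi equation alone is not enough. Every manifold has a metric which is flat on a ball, and the Hessian of a bump function supported in that ball is a Codazzi tensor. What we exploit is that $(g,\nabla f)$ solves an elliptic system outside $\overline U$.

\item[4.] Unique continuation from the boundary is known for \emph{pairs} of Einstein metrics, see Anderson--Herzlich \cite{AH} and Biquard \cite{Biq}; see also Jin--Wang \cite{JW} for harmonic curvature. A geometric condition on a single solution is usually propagated by finding a closed system of differential inequalities for tensors which measure its failure, as in Kotschwar's work on holonomy \cite{Kot}. We follow this strategy, but we know of no explicit system for $|W^+|^2-|W^-|^2$, and we obtain one from Hilbert's basis theorem. Linearizing a prime differential ideal in order to reach a Noetherian module is a classical idea of differential algebra; see Johnson \cite{Joh} and Malgrange \cite{Mal}. We have not found its present use in the literature.
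\end{enumerate}

Here is the plan of the paper.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Main results}\label{sec-main}

All data are of class $C^\infty$ and $M$ is connected. Completeness is not assumed.

We start from dimension four, where $W^\pm$ denote the self-dual and anti-self-dual parts of $W$, viewed as trace-free endomorphisms of $\Lambda^\pm$.

\begin{theorem}\label{teo-4d}
Let $M$ be an oriented four-manifold and let $(M,g,f)\in\HCf$. Then either $(M,g,f)\in\Ef$, or $W^+$ and $W^-$ have the same eigenvalues at every point of $M$.

In particular, if $M$ is compact and $\tau(M)\neq0$, then
$$
(M,g,f)\in\HCf\quad\Longleftrightarrow\quad(M,g,f)\in\Ef\,.
$$
\end{theorem}

Thus, when $\tau(M)\ne0$, conditions (A) and (B) are consequences of the equation. The assumption on the signature cannot be dropped, as examples on $\SS^4$ and $\SS^2\times\SS^2$ will show. A first application is the following statement, obtained in \cite[Corollary 2.6]{CM} under assumption (B).

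\begin{cor}\label{cor-half}
Let $M$ be a compact oriented four-manifold and let $(M,g,f)\in\HCf$, with $W^-\equiv0$ and $W^+\not\equiv0$. Then $g$ is Einstein. Moreover $(M,g)$ is homothetic to $\mathbb{CP}^2$ with the Fubini--Study metric, or is covered by a Ricci-flat $K3$ surface, or has negative scalar curvature.
\end{cor}

We also get an obstruction to existence which is valid for all smooth potentials.

\begin{cor}\label{cor-obs}
Let $M$ be a compact oriented four-manifold with $\tau(M)\neq0$ and $2\chi(M)<3|\tau(M)|$, carrying no metric of positive scalar curvature. Then $(M,g,f)\notin\HCf$ for all $g$ and $f$. This applies to $K3\,\#\,K3$.
\end{cor}

In higher dimension the role of the spectra of $W^\pm$ is played by the following condition.

\begin{defi}
The curvature \emph{splits} at $x\in M$ if there is a subspace $E\subset T_xM$, with $0<\dim E<n$, such that
$$
\mathrm R(E,E)E^\perp=0\qquad\text{and}\qquad\mathrm R(E^\perp,E^\perp)E=0\,.
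$$
\end{defi}

\begin{theorem}\label{teo-split}
Let $(M,g,f)\in\HCf$, $n\geq4$. If there is one point at which the curvature does not split, then $(M,g,f)\in\Ef$.
\end{theorem}

\begin{cor}\label{cor-kah}
Let $(M,g,f)\in\HCf$, with $g$ a K\"ahler metric and $n\geq4$. If at one point the sectional curvatures are all positive, or all negative, then $(M,g,f)\in\Ef$.
\end{cor}

Both theorems come from a single principle, which replaces analyticity.

\begin{defi}
Let $X$ be a vector field on $(M,g)$. A \emph{polynomial tensor} of $(g,X)$ is a tensor field on $M$ whose components, in every chart, are polynomials with real coefficients in $g_{ij}$, $g^{ij}$, $X^i$ and finitely many of their partial derivatives.
\end{defi}

For instance, all contractions of tensor products of $\riem$, $X$ and their covariant derivatives are polynomial tensors.

\begin{theorem}\label{teo-transfer}
Let $(M,g,f)\in\HCf\setminus\Ef$, and let $U$ be the set where $\ricc_f$ is not a multiple of $g$. Then every polynomial tensor of $(g,\nabla f)$ which vanishes on $U$ vanishes on $M$.
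\end{theorem}

Finally we state the analytic result behind Theorem \ref{teo-transfer}. Let $\cA_k$ be the ring of real polynomials in the variables $y^\sigma_\alpha$, where $1\le\sigma\le N$ and $\alpha\in\mathbb N^n$, $|\alpha|\le k$. Put $\cA=\bigcup_k\cA_k$. For $P\in\cA$ and a smooth map $u$ from an open subset of $\RR^n$ to $\RR^N$, let $P[u]$ be the function obtained by substituting $\partial^\alpha u^\sigma$ for $y^\sigma_\alpha$.

\begin{theorem}\label{teo-uc}
Let $V\subset\Omega\subset\RR^n$ be open sets. Assume that $Z:=\Omega\cap\partial V$ is nonempty and is contained in the closure of $\Omega\setminus\overline V$. Let $u\in C^\infty(\Omega,\RR^N)$ satisfy
\begin{equation}\label{eq-sys}
a^{ij}[u]\,\partial_i\partial_ju^\sigma=F^\sigma[u]\quad\text{in }V,\qquad\sigma=1,\dots,N,
\end{equation}
where $a^{ij}=a^{ji}$ and $F^\sigma$ belong to $\cA_1$, and $(a^{ij}[u])$ is positive definite on $\Omega$. Let $P\in\cA$ be such that $P[u]$ vanishes to infinite order at every point of $Z$. Then $P[u]=0$ in $V\cap B$, for some ball $B\subset\Omega$ centered at a point of $Z$. If $V$ is connected, then $P[u]=0$ in $V$.
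\end{theorem}

No regularity of $Z$ is required, $u$ need not continue analytically across $Z$, and $P[u]$ is not assumed to satisfy any equation. The theorem is false for smooth functions of $u$ in place of polynomials: take $V=\{x_1>0\}$, $u=x_1$ and the function $e^{-1/u^2}$.

\section{Definitions and some known results}\label{sec-def}

We sum over repeated coordinate indices, and we set $\mathrm R(Y_1,Y_2)=[\nabla_{Y_1},\nabla_{Y_2}]-\nabla_{[Y_1,Y_2]}$. Symmetric $2$-tensors are identified with self-adjoint endomorphisms. Numbered statements of \cite{CM} are quoted from the arXiv version.

\subsection{Codazzi tensors}
A symmetric $2$-tensor $T$ is \emph{Codazzi} if $(\nabla_{Y_1}T)Y_2=(\nabla_{Y_2}T)Y_1$ for all $Y_1,Y_2$. In particular, if $T=\lambda g$ on a connected open set, then the function $\lambda$ is constant there. The next result is due to Bourguignon \cite{Bou}; see also \cite{DS} and \cite[Lemma 6.1]{CM}.

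\begin{lemma}\label{lem-bou}
If $T$ is a Codazzi tensor on an oriented Riemannian four-manifold, then $W^+$ and $W^-$ have the same eigenvalues at every point where $T$ is not a multiple of $g$.
\end{lemma}

For a symmetric $2$-tensor $S$ at a point, define
$$
(\Phi S)(Y_1,Y_2,Y_3):=\mathrm R(Y_1,Y_2)SY_3+\mathrm R(Y_2,Y_3)SY_1+\mathrm R(Y_3,Y_1)SY_2\,.
$$
The first Bianchi identity reads $\Phi g=0$. A Codazzi tensor $T$ is a $d^\nabla$-closed $TM$-valued $1$-form, so $\Phi T=d^\nabla d^\nabla T=0$. The following lemma is due to Derdzi\'nski and Shen \cite{DS}, and its purely algebraic nature was pointed out in \cite{MM}. We recall the proof, since we shall apply it to tensors given at a single point.

\begin{lemma}\label{lem-ds}
If at a point $x$ there is a symmetric $S$, not a multiple of $g$, with $\Phi S=0$, then the curvature splits at $x$.
\end{lemma}

\begin{proof}
Take eigenvectors $Y_1,\dots,Y_4$ of $S$, with eigenvalues $s_1,\dots,s_4$, and put
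$$
\alpha=\langle\mathrm R(Y_1,Y_2)Y_3,Y_4\rangle,\quad\beta=\langle\mathrm R(Y_2,Y_3)Y_1,Y_4\rangle,\quad\gamma=\langle\mathrm R(Y_3,Y_1)Y_2,Y_4\rangle .
$$
The Bianchi identity and the equation $\Phi S=0$, applied to $(Y_1,Y_2,Y_3)$ and to $(Y_1,Y_2,Y_4)$, give
$$
\alpha+\beta+\gamma=0,\qquad s_3\alpha+s_1\beta+s_2\gamma=0,\qquad s_4\alpha+s_2\beta+s_1\gamma=0 .
$$
Hence $(s_3+s_4-s_1-s_2)\alpha=0$. Permuting $1,2,3$ cyclically,
\begin{equation}\label{eq-bg}
(s_1+s_4-s_2-s_3)\beta=0,\qquad(s_2+s_4-s_3-s_1)\gamma=0 .
\end{equation}
We also have $(s_3-s_2)\alpha=(s_2-s_1)\beta$ and $(s_3-s_1)\alpha=(s_1-s_2)\gamma$. Suppose that $s_3\notin\{s_1,s_2\}$ and $\alpha\neq0$. Then $s_1\neq s_2$ and $\beta\gamma\neq0$, which contradicts \eqref{eq-bg}. Therefore $\mathrm R(Y_1,Y_2)Y_3=0$ whenever $s_3\notin\{s_1,s_2\}$, and we can take for $E$ any eigenspace of $S$.
\end{proof}

\subsection{Elliptic systems}
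We use two classical theorems. By Morrey \cite{Mor}, a smooth solution of \eqref{eq-sys} is real analytic in $V$. By Aronszajn \cite[Remark 3]{Aro}, if $L$ is a scalar second order elliptic operator with smooth real coefficients on a ball $B$, and $c\in C^2(B,\RR^r)$ satisfies
$$
|Lc|\le C\big(|c|+|\partial c|\big)
$$
and vanishes on a nonempty open set, then $c\equiv0$.

\subsection{Ricci solitons}
For a vector field $X$ we put $\ricc_X:=\ricc+\frac12\mathcal L_Xg$, so that $\ricc_{\nabla f}=\ricc_f$. A \emph{Ricci soliton} is a triple with $\ricc_X=\lambda g$, $\lambda\in\RR$. The ellipticity of this equation in harmonic coordinates is well known (see \cite{DK,Ive}). We need it in the following form.

\begin{lemma}\label{lem-sol}
Suppose that $\ricc_X=\lambda g$ on an open subset $V$ of a harmonic chart. Then $u=(g_{ij},g^{ij},X^i)$ solves in $V$ a system of the form \eqref{eq-sys}, with $a^{ij}[u]=g^{ij}$. In particular, the polynomial tensors of a Ricci soliton are real analytic in harmonic coordinates.
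\end{lemma}

\begin{proof}
Dots will denote polynomials in $u$ and $\partial u$. In harmonic coordinates $g^{ab}\Gamma^i_{ab}=0$ and $R_{ij}=-\frac12g^{ab}\partial_a\partial_bg_{ij}+\cdots$. This gives the equation for $g_{ij}$, and the one for $g^{ij}$ follows by differentiating $g^{ik}g_{kj}=\delta^i_j$ twice. The divergence and the trace of the soliton equation yield $\Delta X+\ricc(X)=0$, where $\Delta$ is the rough Laplacian. Now
$$
(\Delta X)^i=g^{ab}\partial_a\partial_bX^i+g^{ab}(\partial_a\Gamma^i_{bj})X^j+\cdots,\qquad
R^i_j=g^{ab}\big(\partial_j\Gamma^i_{ab}-\partial_a\Gamma^i_{bj}\big)+\cdots,
$$
and $g^{ab}\partial_j\Gamma^i_{ab}=-(\partial_jg^{ab})\Gamma^i_{ab}$. Thus $g^{ab}\partial_a\partial_bX^i=\cdots$. The last assertion follows from Morrey's theorem.
\end{proof}

We also recall that a compact Ricci soliton admits a gradient structure \cite{Per}, is Einstein if $\lambda\le0$, and has $R>0$ if $\lambda>0$. Proofs can be found in \cite{ELM}.

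\section{Unique continuation revisited: differential polynomials}\label{sec-uc}

In this section we prove Theorem \ref{teo-uc}. The idea is to consider at once \emph{all} the polynomials $Q$ such that $Q[u]$ is flat along $Z$. Their linearizations form a module over a Noetherian ring. From a finite set of generators we build functions $c_1,\dots,c_r$ which control $P[u]$ and solve a closed linear elliptic system.

\subsection*{A ring of germs along $Z$}

Suppose that there are $z\in Z$ and a smooth function $t$, defined near $z$ and vanishing on $Z$, with $dt(z)\neq0$. We then replace $\Omega$ by a small coordinate cube centered at $z$, having $t$ as first coordinate. The halves $\{t>0\}$ and $\{t<0\}$ are connected and do not meet $Z$, so each lies in $V$ or in $\Omega\setminus\overline V$. Since $z$ is in the closure of both these open sets, one half lies in $V$ and the other in $\Omega\setminus\overline V$. Hence we may assume that one of the following holds:
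\begin{itemize}
\item[(a)] $Z=\{t=0\}$, where $t\in C^\infty(\Omega)$ has no critical points;
\item[(b)] whenever a smooth function on an open set $O\subset\Omega$ vanishes on $Z\cap O$, so do its first derivatives.
\end{itemize}
In case (b) we put $t:=1$. In both cases $t$ has no zeros in $V$.

By Zorn's lemma there is a maximal family $\fU$ of nonempty relatively open subsets of $Z$ which is closed under finite intersections. By maximality, a relatively open set which meets every member of $\fU$ belongs to $\fU$. It follows that
\begin{equation}\label{eq-ultra}
\text{if $Z_1,Z_2$ are relatively open and $Z_1\cup Z_2$ is dense in some $Z_0\in\fU$, then $Z_1\in\fU$ or $Z_2\in\fU$.}
\end{equation}
Indeed, otherwise some member of $\fU$ contained in $Z_0$ would miss both $Z_1$ and $Z_2$.

We call an open set $O\subset\Omega$ \emph{admissible} if $O\cap Z\in\fU$. Admissible sets meet $Z$, and a finite intersection of admissible sets is admissible. Let $\cO$ be the ring of smooth functions defined on admissible sets, two functions being identified if they agree on an admissible set. The derivatives $\partial_i$ act on $\cO$. Define
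\begin{align*}
\fm&:=\{\varphi\in\cO:\ \varphi=0\text{ on }Z\cap O\text{ for some admissible }O\},\\
\ff&:=\{\varphi\in\cO:\ \partial^\alpha\varphi\in\fm\text{ for every }\alpha\}.
\end{align*}
These are proper ideals, and $\ff$ is stable under the $\partial_i$. In the definition of $\ff$ the admissible set may depend on $\alpha$. This will cause no difficulty, because only finitely many derivatives are used in the last step.

\begin{lemma}\label{lem-ring}
The element $t$ is not a zero divisor in $\cO$, and $t\ff=\ff$. Every element of $\cO\setminus\ff$ is a power of $t$ times a unit.
\end{lemma}

\begin{proof}
Let $\varphi\in C^\infty(O)$, with $O$ admissible. Apply \eqref{eq-ultra} to $Z\cap\{\varphi\neq0\}$ and to the interior in $Z$ of $Z\cap\{\varphi=0\}$. We find that $\varphi$ is either a unit or an element of $\fm$. In case (b) we have $\ff=\fm$, and the lemma follows.

In case (a), $t$ is not a zero divisor because $\{t\ne0\}$ is dense, and $\fm=t\cO$ by Hadamard's lemma. Clearly $\bigcap_jt^j\cO\subset\ff$. An element outside this intersection has the form $t^j\psi$, with $\psi$ a unit. If $\eta=\sum_i(\partial_it)\partial_i$, then $\eta^j(t^j\psi)\equiv j!\,|dt|^{2j}\psi$ modulo $\fm$, so $t^j\psi\notin\ff$. Therefore $\ff=\bigcap_jt^j\cO$, and all the assertions follow.
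\end{proof}

Put $\cK:=\cO[1/t]\supset\cO$. Its elements are represented by smooth functions on sets $O\cap\{t\neq0\}$, with $O$ admissible. By Lemma \ref{lem-ring}, $\ff$ is also an ideal of $\cK$, and every element of $\cK\setminus\ff$ is invertible. So $\cK$ is a local ring with maximal ideal $\ff$. We set
$$
\Lambda:=\cO/\ff\ \subset\ \FF:=\cK/\ff .
$$
Then $\FF$ is a field, and each of its elements is brought into $\Lambda$ by a power of $t$. The ring $\Lambda$ is Noetherian, since every nonzero ideal is generated by a power of $t$. The $\partial_i$ act on $\Lambda$ and $\FF$, and we denote by $\Lambda[\partial]\subset\FF[\partial]$ the corresponding rings of linear differential operators.

\subsection*{Flat polynomials and their linearizations}

Let $D_i$ be the total derivatives on $\cA$, so that $(D_iQ)[u]=\partial_i(Q[u])$. Define
$$
I_k:=\{Q\in\cA_k:\ Q[u]\in\ff\}.
$$
This is a prime ideal, being the kernel of a homomorphism $\cA_k\to\FF$. Moreover $I_k\subset I_{k+1}$ and $D_iI_k\subset I_{k+1}$. The linearization of $Q\in\cA$ along $u$, with coefficients reduced modulo $\ff$, is the row of operators
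$$
Q^\sharp:=\Big(\sum_\alpha\frac{\partial Q}{\partial y^\sigma_\alpha}[u]\,\partial^\alpha\Big)_{\sigma=1,\dots,N}\in\Lambda[\partial]^N .
$$
It satisfies
\begin{equation}\label{eq-leib}
(D_iQ)^\sharp=\partial_i\circ Q^\sharp,\qquad\text{and}\qquad(qQ)^\sharp=q[u]\,Q^\sharp\quad\text{if }q\in\cA,\ Q\in I_k .
\end{equation}
On $\cM_k:=\cK\otimes_\RR I_k$ we define two $\cK$-linear maps by
$$
\val(\varphi\otimes Q):=\varphi\,Q[u]\in\ff,\qquad\lin(\varphi\otimes Q):=\varphi\,Q^\sharp\in\FF[\partial]^N .
$$
We have $\cM_k\subset\cM_{k+1}$. We also define $\partial_i:\cM_k\to\cM_{k+1}$ by $\partial_i(\varphi\otimes Q)=\partial_i\varphi\otimes Q+\varphi\otimes D_iQ$. Then
$$
\val(\partial_iw)=\partial_i\val(w),\qquad\lin(\partial_iw)=\partial_i\circ\lin(w).
$$

The next lemma says that the linearization determines the value, up to an error which is quadratic in flat quantities.

\begin{lemma}\label{lem-con}
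The ideal $\fa_k:=\val(\cM_k)$ of $\cK$ is finitely generated. If $w\in\cM_k$ and $\lin(w)=0$, then $\val(w)\in\ff\,\fa_k$.
\end{lemma}

\begin{proof}
Call $y_1,\dots,y_m$ the variables of $\cA_k$, and let $\kappa\subset\FF$ be the fraction field of $\cA_k/I_k$. Order the variables so that the classes of $y_1,\dots,y_d$ form a transcendence basis of $\kappa$ over $\RR$, and put $K=\RR(y_1,\dots,y_d)$. For $j>d$ let $Q_j\in\RR[y_1,\dots,y_d,y_j]$ be the minimal polynomial over $K$ of the class of $y_j$, with denominators cleared. Then $Q_j\in I_k$. Since the characteristic is zero, $\partial Q_j/\partial y_j\notin I_k$. Also $\partial Q_j/\partial y_l=0$ for $l>d$, $l\neq j$. Hence $Q_{d+1}^\sharp,\dots,Q_m^\sharp$ are linearly independent over $\FF$.

The ring $K[y_{d+1},\dots,y_m]/(Q_{d+1},\dots,Q_m)$ is a tensor product of finite separable extensions of $K$, hence a finite product of fields. Its localization at the prime induced by $I_k$ is therefore a field. In other words, the $Q_j$ generate the maximal ideal of the localization of $\cA_k$ at $I_k$. So every $Q\in I_k$ satisfies a relation
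$$
qQ=\sum_jq_jQ_j,\qquad q,q_j\in\cA_k,\quad q\notin I_k .
$$
Here $q[u]$ is invertible in $\cK$. Evaluate this relation on $u$, and linearize it by means of \eqref{eq-leib}. By linearity we find, for every $w\in\cM_k$, elements $\psi_j\in\cK$ such that
$$
\val(w)=\sum_j\psi_jQ_j[u]\qquad\text{and}\qquad\lin(w)=\sum_j\psi_jQ_j^\sharp .
$$
Thus the $Q_j[u]$ generate $\fa_k$. If $\lin(w)=0$, linear independence gives $\psi_j\in\ff$ for all $j$.
\end{proof}

We now keep only the linearizations whose coefficients have no pole along $Z$:
$$
\cN_k:=\lin(\cM_k)\cap\Lambda[\partial]^N .
$$
The elements of $\cN_k$ have order at most $k$, so $\cN_k$ is a finitely generated $\Lambda$-module. Moreover $\cN_k\subset\cN_{k+1}$ and $\partial_i\circ\cN_k\subset\cN_{k+1}$. The following is the usual argument for good filtrations.

\begin{lemma}\label{lem-noe}
There is $k_0$ such that $\cN_{k+1}=\cN_k+\sum_i\partial_i\circ\cN_k$ for all $k\geq k_0$.
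\end{lemma}

\begin{proof}
For a nonzero $\nu\in\cN_k$ of order $j$, let $p(\nu)\in\Lambda[\xi_1,\dots,\xi_n]^N$ be its principal symbol, which is homogeneous of degree $j$. Let $s$ be a further variable, and consider the submodule of $\Lambda[s,\xi]^N$ generated by all the elements $s^{k-j}p(\nu)$, as $k$ and $\nu$ vary. By Hilbert's basis theorem it is generated by finitely many of them, say $s^{k_b-j_b}p(\nu_b)$, where $\nu_b\in\cN_{k_b}$ has order $j_b$. Put $k_0=\max_b k_b$.

Let $k\ge k_0$, and let $\cN'$ be the right-hand side in the statement. It is a $\Lambda$-submodule of $\cN_{k+1}$, because $\varphi\,\partial_i\circ\nu=\partial_i\circ(\varphi\nu)-(\partial_i\varphi)\nu$. Take a nonzero $\nu\in\cN_{k+1}$ of order $j$. Express $s^{k+1-j}p(\nu)$ in terms of the generators, and keep the terms of degree $j$ in $\xi$ and $k+1-j$ in $s$. This gives
$$
p(\nu)=\sum_bh_b(\xi)\,p(\nu_b),
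$$
where $h_b\in\Lambda[\xi]$ is homogeneous of degree $j-j_b$, and only indices with $k_b-j_b\le k+1-j$ occur. For these indices $k_b+\deg h_b\le k+1$ and $k_b\le k$, so $h_b(\partial)\circ\nu_b\in\cN'$. The difference $\nu-\sum_bh_b(\partial)\circ\nu_b$ lies in $\cN_{k+1}$, and is zero or has order less than $j$. By induction on the order, $\nu\in\cN'$.
\end{proof}

So far we have not used the equation. Its role is to make the second order operator $L:=a^{ij}[u]\partial_i\partial_j$ raise the index $k$ by one only.

\begin{lemma}\label{lem-eq}
Let $k\geq1$ and let $w\in\cM_k$ satisfy $\lin(w)\in\cN_k$. Then there is $\widehat w\in\cM_{k+1}$ such that $\lin(\widehat w)\in\cN_{k+1}$ and $\val(\widehat w)=L\val(w)$ on $V\cap O$, for some admissible $O$.
\end{lemma}

\begin{proof}
Let $G^\sigma:=a^{ij}D_iD_jy^\sigma_0-F^\sigma\in\cA_2$. The function $G^\sigma[u]$ vanishes on $V$, hence to infinite order on $Z$. So $G^\sigma\in I_2$. For $Q\in I_k$ put
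$$
\widehat Q:=a^{ij}D_iD_jQ-\sum_{\sigma,\,|\alpha|\le k}\frac{\partial Q}{\partial y^\sigma_\alpha}\,D^\alpha G^\sigma .
$$
Since $a^{ij},F^\sigma\in\cA_1$, each of the two terms is equal to $\sum_{\sigma,\alpha}(\partial Q/\partial y^\sigma_\alpha)\,a^{ij}D_iD_jy^\sigma_\alpha$ plus an element of $\cA_{k+1}$. Hence $\widehat Q\in\cA_{k+1}$. As $\widehat Q[u]\in\ff$, we have $\widehat Q\in I_{k+1}$. Moreover, by \eqref{eq-sys} and \eqref{eq-leib},
$$
\widehat Q[u]=L(Q[u])\ \text{ on }V,\qquad\widehat Q^\sharp=L\circ Q^\sharp-Q^\sharp\circ G^\sharp ,
$$
where $G^\sharp$ is the $N\times N$ matrix over $\Lambda[\partial]$ with rows $(G^\sigma)^\sharp$. If $w=\sum_b\varphi_b\otimes Q_b$, define
$$
\widehat w:=\sum_b\Big(\varphi_b\otimes\widehat{Q}_b+2a^{ij}[u]\,\partial_i\varphi_b\otimes D_jQ_b+L\varphi_b\otimes Q_b\Big)\in\cM_{k+1}.
$$
By the Leibniz rule, $\val(\widehat w)=L\val(w)$ on $V\cap O$ for a suitable admissible $O$, and
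$$
\lin(\widehat w)=L\circ\lin(w)-\lin(w)\circ G^\sharp .
$$
The right-hand side has coefficients in $\Lambda$, so $\lin(\widehat w)\in\cN_{k+1}$.
\end{proof}

\subsection*{Proof of Theorem \ref{teo-uc}}

Fix $k\ge\max\{k_0,1\}$ such that $P\in\cA_k$. By assumption $P\in I_k$. Choose $w_1,\dots,w_r\in\cM_k$ such that the $\lin(w_b)$ generate the $\Lambda$-module $\cN_k$, and set
$$
c_b:=\val(w_b)\in\ff .
$$
Let $\fb$ be the ideal of $\cO$ generated by the $c_b$ and the $\partial_ic_b$. Note that $\cK\fb\subset\fa_{k+1}$.

By Lemma \ref{lem-noe}, the $\Lambda$-module $\cN_{k+1}$ is generated by the $\lin(w_b)$ and the $\lin(\partial_iw_b)$. Let $w\in\cM_{k+1}$ satisfy $\lin(w)\in\cN_{k+1}$. Subtracting from $w$ an $\cO$-linear combination of the $w_b$ and $\partial_iw_b$, we can make its linearization vanish. Lemma \ref{lem-con} then shows that
\begin{equation}\label{eq-key}
w\in\cM_{k+1},\quad\lin(w)\in\cN_{k+1}\quad\Longrightarrow\quad\val(w)\in\fb+\ff\,\fa_{k+1}.
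\end{equation}
For an arbitrary $w\in\cM_{k+1}$ we can apply \eqref{eq-key} to $t^jw$ with $j$ large. Hence $\fa_{k+1}=\cK\fb+\ff\,\fa_{k+1}$. Since $\cK$ is local with maximal ideal $\ff$, and $\fa_{k+1}$ is finitely generated, Nakayama's lemma gives
$$
\fa_{k+1}=\cK\fb .
$$
In particular $P[u]\in\cK\fb$. Furthermore $\ff\,\fa_{k+1}=\ff\,\fb\subset\fb$, because $\ff\cK=\ff\subset\cO$. So \eqref{eq-key}, applied to the elements $\widehat w_b$ given by Lemma \ref{lem-eq}, yields $\val(\widehat w_b)\in\fb$.

We have obtained finitely many relations, so there is one admissible set $O$ on which all of them hold. Writing $c=(c_1,\dots,c_r)\in C^\infty(O,\RR^r)$, we get:
\begin{itemize}
\item[i)] $Lc=\beta\,c+\beta^i\partial_ic$ on $V\cap O$, where the matrices $\beta,\beta^i$ are smooth on all of $O$;
\item[ii)] $c$ and its derivatives of order at most two vanish on $Z\cap O$;
\item[iii)] on $V\cap O$, the function $P[u]$ is a linear combination of the $c_b$ and $\partial_ic_b$, with coefficients smooth on $V\cap O$.
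\end{itemize}
Let $\widetilde c$ be equal to $c$ on $V\cap O$ and to zero on $O\setminus V$. By ii), $\widetilde c\in C^2(O,\RR^r)$, and its derivatives of order at most two vanish on $O\setminus V$. By i), $L\widetilde c=\beta\,\widetilde c+\beta^i\partial_i\widetilde c$ on the whole of $O$. Take a ball $B$ centered at a point of $Z\cap O$, with $\overline B\subset O$. Then $\widetilde c$ vanishes on the open set $B\setminus\overline V$, which is nonempty by the assumption on $Z$. Aronszajn's theorem gives $\widetilde c=0$ in $B$, and iii) gives $P[u]=0$ in $V\cap B$.

The last assertion of the theorem follows because $P[u]$ is real analytic in $V$. \qed

\subsection*{Application to Ricci solitons}

\begin{proposition}\label{pro-sol}
Let $X$ be a vector field on $(M,g)$ and let $U\subset M$ be a nonempty open set. Suppose that on each component of $M\setminus\overline U$ the tensor $\ricc_X$ is a constant multiple of $g$. Then every polynomial tensor of $(g,X)$ which vanishes on $U$ vanishes on $M$.
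\end{proposition}

\begin{proof}
Let $\Theta$ be the squared norm of such a tensor. It is a polynomial function of $(g,X)$, and it vanishes to infinite order at every point of $\overline U$. Let $V$ be a component of $M\setminus\overline U$. Then $\partial V\subset\overline U$, and $\partial V\neq\emptyset$ because $M$ is connected. Since $U$ is open and disjoint from $V$, we have $U\subset M\setminus\overline V$. Thus $\partial V$ lies in the closure of $M\setminus\overline V$.

Let $\Omega$ be a harmonic chart around a point of $\partial V$; it exists and is smooth because $g$ is smooth \cite{DK}. By Lemma \ref{lem-sol}, Theorem \ref{teo-uc} applies to the open set $V\cap\Omega$, to $u=(g_{ij},g^{ij},X^i)$ and to the polynomial representing $\Theta$. Hence $\Theta$ vanishes on a nonempty open subset of $V$. Since $V$ is connected, and $\Theta$ is analytic in each harmonic chart contained in $V$, we conclude that $\Theta=0$ on $V$.
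\end{proof}

\section{The class $\HCf$: rigidity, obstructions and examples}\label{sec-hcf}

Throughout the proofs, $U$ is the open set where the Codazzi tensor $\ricc_f$ is not a multiple of $g$.

\subsection*{Proof of Theorem \ref{teo-transfer}}
On every connected open set disjoint from $U$, the Codazzi equation forces $\ricc_f$ to be a constant multiple of $g$. In particular $U\neq\emptyset$, since $(M,g,f)\notin\Ef$. Now apply Proposition \ref{pro-sol} with $X=\nabla f$. \qed

\subsection*{Proof of Theorem \ref{teo-4d} and of Corollaries \ref{cor-half} and \ref{cor-obs}}
Assume that $(M,g,f)\in\HCf\setminus\Ef$. Let $\star$ be the Hodge operator on $\Lambda^2$ and consider the functions
$$
\Theta_j:=\big(\tr(\star\, W^j)\big)^2=\big(\tr(W^+)^j-\tr(W^-)^j\big)^2,\qquad j=2,3 .
$$
In any chart, $\star$ is $\pm\sqrt{\det g}$ times a polynomial in the $g^{ab}$. So $\Theta_2$ and $\Theta_3$ are polynomial tensors. They vanish on $U$ by Lemma \ref{lem-bou}, and hence on $M$ by Theorem \ref{teo-transfer}. The characteristic polynomial of a trace-free $3\times3$ matrix is determined by the traces of its square and of its cube. Therefore $W^+$ and $W^-$ have the same eigenvalues everywhere. If $M$ is compact, the signature formula (see \cite{Bes}) gives
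$$
12\pi^2\,\tau(M)=\int_M\big(\tr(W^+)^2-\tr(W^-)^2\big)\,dV_g=0 .
$$
Together with the inclusion $\Ef\subset\HCf$, this proves Theorem \ref{teo-4d}.

In the setting of Corollary \ref{cor-half}, the eigenvalues of $W^+$ and $W^-$ differ at some point. So $(M,g,f)\in\Ef$, and in particular (B) holds. Under (B), the statement is \cite[Corollary 2.6]{CM}, which relies on the classification of Chen and Wang \cite{CW}.

In the setting of Corollary \ref{cor-obs}, a triple in $\HCf$ would be a compact gradient Ricci soliton. If $\lambda>0$, its scalar curvature is positive. If $\lambda\le0$, it is Einstein, and the Hitchin--Thorpe inequality $2\chi\ge3|\tau|$ holds. Both cases are excluded. Finally, $K3\,\#\,K3$ has $\chi=46$ and $\tau=-32$. It is spin with $\tau\neq0$, so it has no metric of positive scalar curvature by Lichnerowicz's theorem (see \cite[Chapter 6]{Bes}). \qed

\subsection*{Proof of Theorem \ref{teo-split} and Corollary \ref{cor-kah}}
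Let $\Phi$ be the bundle map defined in Section \ref{sec-def}. Consider the nonnegative self-adjoint endomorphism
$$
\Psi S:=\Phi^*\Phi S+(\tr S)\,g
$$
of the bundle of symmetric $2$-tensors. Its kernel consists of the trace-free $S$ with $\Phi S=0$. The function $\det\Psi$ is a polynomial tensor. It vanishes on $U$, where the trace-free part of $\ricc_f$ is a nonzero element of $\ker\Psi$. If $(M,g,f)\notin\Ef$, Theorem \ref{teo-transfer} gives $\det\Psi=0$ on $M$. By Lemma \ref{lem-ds} the curvature then splits at every point. This proves Theorem \ref{teo-split}.

For Corollary \ref{cor-kah} we show that the curvature does not split at the given point. Suppose that it does. Exchanging $E$ and $E^\perp$ if necessary, we may assume that $\dim E\geq2$. Let $J$ be the complex structure, let $Y\in E^\perp$, and let $Y'$ be the component of $JY$ in $E$. Since $J$ commutes with the curvature endomorphisms, $\mathrm R(E,E)JY=0$, and so $\mathrm R(E,E)Y'=0$. If $Y'\neq0$, any plane in $E$ containing $Y'$ has zero curvature, which is excluded. Thus $E^\perp$ and $E$ are $J$-invariant. For unit vectors $Y_1\in E$ and $Y_2\in E^\perp$ we obtain
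$$
0=\langle\mathrm R(Y_1,JY_1)JY_2,Y_2\rangle=\sec(Y_1,Y_2)+\sec(Y_1,JY_2),
$$
a contradiction. \qed

\subsection*{Two examples}

The first example is a warped product, as in \cite{Der} and \cite[Section 6]{CM}. The second uses the remark, made in the Introduction of \cite{CM}, that on surfaces the relevant equation is $R=Ce^f$. In both we use the identity
\begin{equation}\label{eq-tr}
\diver(\ricc_f)-d\tr(\ricc_f)=\ricc(\nabla f,\cdot)-\tfrac12\,dR ,
\end{equation}
which holds for all $g$ and $f$.

On $\SS^n$ consider the metric
$$
g=dr^2+\phi(r)^2g_{\SS^{n-1}},\qquad\phi=\sin r+\varepsilon\psi(r),\qquad0\not\equiv\psi\in C^\infty_c(0,\pi).
$$
For small $\varepsilon>0$ it has positive sectional curvature. A tensor $T=a(r)\,dr^2+b(r)\,\phi^2g_{\SS^{n-1}}$ is Codazzi if and only if $b'=(a-b)\phi'/\phi$, and this is equivalent to $\diver T=d\tr T$. Choose $f=f(r)$ with
$$
f'=\frac{R'}{2\ricc(\partial_r,\partial_r)} .
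$$
Then $f$ is constant near each pole, hence smooth, and \eqref{eq-tr} shows that $(\SS^n,g,f)\in\HCf$. Near the poles $g$ has constant curvature one and $\ricc_f=(n-1)g$. If $g$ were analytic in harmonic coordinates, it would have constant curvature one everywhere. This would give $\phi''=-\phi$, that is, $\psi\equiv0$. So $g$ is not analytic, and by Lemma \ref{lem-sol} it is not a Ricci soliton. In particular $U$ is neither empty nor dense.

Next, let $h$ be the metric on $\SS^2$ given by the same formula. Its Gauss curvature $K$ is positive, and equals $1$ on an open set but not everywhere. On a surface the Codazzi equation is equivalent to $\diver T=d\tr T$. By \eqref{eq-tr}, the tensor $\ricc_f$ of $h$ is therefore Codazzi for $f=\log K$. Hence
$$
\big(\SS^2\times\SS^2,\ g=h+g_{\SS^2},\ f=\log K\big)\in\HCf .
$$
The tensor $\ricc-g$ vanishes on an open set but not everywhere. So $g$ is again not analytic and not a soliton, and $U$ is neither empty nor dense. Both $W^+$ and $W^-$ have eigenvalues $\frac{K+1}{3},-\frac{K+1}{6},-\frac{K+1}{6}$. Thus the second alternative of Theorem \ref{teo-4d} occurs with a Weyl tensor which has no zeros.

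\section{Nongradient structures}\label{sec-nongrad}

Following \cite[Section 8]{CM}, we write $(M,g,X)\in\EX$ if the triple is a Ricci soliton, and $(M,g,X)\in\HCX$ if $\ricc_X$ is a Codazzi tensor. The latter condition is shown there to be equivalent to the original definition of $\HCX$.

\begin{theorem}\label{teo-X}
Let $(M,g,X)\in\HCX\setminus\EX$. Then:
\begin{itemize}
\item[i)] every polynomial tensor of $(g,X)$ which vanishes at all points where $\ricc_X$ is not a multiple of $g$ vanishes on $M$;
\item[ii)] the curvature splits at every point;
\item[iii)] if $n=4$ and $M$ is oriented, $W^+$ and $W^-$ have the same eigenvalues at every point.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{pro-sol} was proved for an arbitrary vector field. The proofs of Theorems \ref{teo-transfer}, \ref{teo-split} and \ref{teo-4d} use only this proposition and the Codazzi equation for $\ricc_f$. They apply unchanged to $\ricc_X$.
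\end{proof}

Problem 5 in \cite[Section 9]{CM} asks for conditions under which a structure in $\HCX$ is gradient. We obtain the following answer.

\begin{cor}
Let $M$ be compact and let $(M,g,X)\in\HCX$. Suppose either that $M$ is an oriented four-manifold with $\tau(M)\neq0$, or that the curvature fails to split at some point. Then $X=\nabla f+Y$, where $Y$ is a Killing field and $(M,g,f)\in\Ef$.
\end{cor}

\begin{proof}
By Theorem \ref{teo-X} and the signature formula, $\ricc_X=\lambda g$. By Perelman's theorem, $\ricc_f=\lambda'g$ for some function $f$ and some constant $\lambda'$. Then $Y=X-\nabla f$ satisfies $\mathcal L_Yg=2(\lambda-\lambda')g$. Integrating the trace of this equation gives $\lambda=\lambda'$.
\end{proof}

\section{Final remarks and open problems}

We close with three further consequences of the method and two questions.

\begin{itemize}
\item[1.] By compactness of the Grassmannian, failure to split is an open condition on the curvature tensor. The proof of Corollary \ref{cor-kah} shows that it holds for $\mathbb{CP}^m$ and $\mathbb{CH}^m$, $m\geq2$. So a triple in $\HCf$, K\"ahler or not, is a gradient Ricci soliton as soon as its curvature tensor at one point is close enough to that of one of these spaces.

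\item[2.] Let $(M^4,g)$ be oriented, with $\diver(W)=0$. Then the Schouten tensor is Codazzi. Apply Lemma \ref{lem-bou} to it, and Proposition \ref{pro-sol} with $X=0$ to the set where $\ricc$ is not a multiple of $g$. As in Section \ref{sec-hcf}, either $g$ is Einstein or $W^+$ and $W^-$ have the same eigenvalues everywhere. Neither analyticity nor constancy of $R$ is needed.

\item[3.] Consider a connected Ricci soliton, for instance an Einstein manifold, which is smooth up to its boundary. If a polynomial tensor vanishes to infinite order on a nonempty open subset of the boundary, then it vanishes identically. To see this, extend $g$ and $X$ smoothly across the boundary and apply Theorem \ref{teo-uc} in a harmonic chart, as in Proposition \ref{pro-sol}.

\item[4.] Our results do not classify the compact four-manifolds in $\HCf\setminus\Ef$. Which manifolds of signature zero occur? Even for constant $f$ only partial results are available; see \cite{Der25}.

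\item[5.] In dimension $4k\geq8$, does some Pontryagin number vanish on every compact oriented manifold in $\HCf\setminus\Ef$? By Theorem \ref{teo-transfer}, it would suffice to show that the corresponding Pontryagin form vanishes on $U$.
\end{itemize}

\end{document}
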